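\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Hy}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\CAT}{\mathrm{CAT}(-1)}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb R)}
\newcommand{\ii}{\mathbf i}

\title{The sharp avalanche principle in $\CAT$ spaces and in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exact worst-case error in the avalanche principle, for every length and all values of the gap and angle parameters. The answer is the same for the hyperbolic plane, for the class of all $\CAT$ spaces, and for products of operators on any Hilbert space of dimension at least two. In particular, Oreg\'on-Reyes' bound $2(n-2)/(\lambda-1)$ for the tension of an $(a,b)$-good chain improves to $(n-2)(a-2b-\log\lambda)$. The new coefficient is optimal and is always less than $\log4$. The bound also holds at the threshold $\lambda=1$, beyond which the tension is unbounded. For matrices of any size we obtain the optimal constants in the Duarte--Klein form of the principle.
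\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$, $a>0$, $b\ge0$, and
\[
\kappa=e^{-a},\qquad \eps=e^{-b},\qquad \delta=\kappa/\eps^2=e^{2b-a}.
\]

For points $x_0,\dots,x_n$ of a metric space put $\ell_j=d(x_{j-1},x_j)$ and $b_j=\langle x_{j-1}|x_{j+1}\rangle_{x_j}$, where $\langle x|y\rangle_z=\frac12(d(x,z)+d(z,y)-d(x,y))$. The points form an \emph{$(a,b)$-chain} if all $\ell_j\ge a$ and all $b_j\le b$. The \emph{tension} of the chain is
\begin{equation}\label{tau}
\tau=\sum_{j=1}^{n-1}d(x_{j-1},x_{j+1})-\sum_{j=2}^{n-1}\ell_j-d(x_0,x_n)
=\sum_{j=1}^n\ell_j-2\sum_{j=1}^{n-1}b_j-d(x_0,x_n).
\end{equation}

For a bounded operator $g$ on a real or complex Hilbert space of dimension at least two, let $s_2(g)=\inf\{\|g-f\|:\operatorname{rank}f\le1\}$. For a matrix this is the second singular value. Nonzero operators $g_1,\dots,g_n$ form an \emph{$(a,b)$-sequence} if
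\[
s_2(g_j)\le\kappa\|g_j\|\quad(1\le j\le n),\qquad
\gamma_j:=\frac{\|g_{j+1}g_j\|}{\|g_{j+1}\|\,\|g_j\|}\ge\eps\quad(1\le j<n).
\]
For such a sequence put
\[
Q=\frac{\|g_n\cdots g_1\|\prod_{j=2}^{n-1}\|g_j\|}{\prod_{j=1}^{n-1}\|g_{j+1}g_j\|},
\qquad \tau=-2\log Q .
\]
Sequences in $\SL$ correspond to chains in $\Hy$ with the same $\tau$ (see Section~\ref{prelim}). An \emph{avalanche principle} is a bound on $\tau$ in terms of $a$, $b$ and $n$.

\subsection{Previous results}
The principle is due to Goldstein and Schlag \cite{GS} for $2\times2$ matrices. It was extended to higher dimension by Schlag \cite{Sch} and by Duarte and Klein \cite{DK1,DK2}. The best explicit versions known to me are the following.

\emph{$\CAT$ spaces.} Oreg\'on-Reyes \cite{OR} proved that if $\sinh(a-b)>2\sinh(a/2)$, then every $(a,b)$-chain in a $\CAT$ space satisfies
\begin{equation}\label{OR}
|\tau|\le(n-2)\,\frac2{\lambda-1},\qquad\text{where}\quad
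\cosh\Big(\frac{\log\lambda}2\Big)=\frac{\sinh(a-b)}{2\sinh(a/2)},\quad\lambda\ge1 .
\end{equation}
He also proposed, as a heuristic, that the worst chains are the \emph{canonical} ones: the chains in $\Hy$ with all $\ell_j=a$ and all $b_j=b$ that always turn to the same side.

\emph{Strongly hyperbolic spaces.} Following Nica and \v Spakula \cite{NS}, call a metric space strongly hyperbolic (with parameter $1$) if
$e^{-\langle x|y\rangle_o}\le e^{-\langle x|z\rangle_o}+e^{-\langle z|y\rangle_o}$ for all $x,y,z,o$. They showed that $\CAT$ spaces have this property. For this class Sampaio \cite[Theorem 3]{Sa} proved that $|\tau|\le8(n-1)\delta$ when $\delta<1/4$.

\emph{Matrices of any size.} Here the principle is usually stated in the Duarte--Klein form: if $\eps\le\eps_0$ and $\delta\le c_0$, then
\begin{equation}\label{DK}
e^{-c_ln\delta}\le Q\le e^{c_un\delta}.
\end{equation}
For $\mathrm{GL}_d(\R)$, Han, Lemm and Schlag \cite[Section 5]{HLS} obtained $(\eps_0,c_0,c_l,c_u)=(\frac1{10},\frac1{10},5,11)$. Lemm and Sutter \cite[Theorem 2.6]{LS} obtained $(\frac15,\frac16,11,11)$ for $n\ge36$.

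\subsection{New results}
When $a\ge2b$, that is, $\eps^2\ge\kappa$, define $\theta,\alpha\in[0,\pi/2)$ and $t$ by
\begin{equation}\label{angles}
\cos\theta=\frac{\eps^2-\kappa^2}{\eps(1-\kappa^2)}=\frac{\sinh(a-b)}{\sinh a},\qquad
\cos^2\alpha=\eps\cos\theta,\qquad t=(1+\kappa)\cos\theta .
\end{equation}
Define numbers $X_k$ by
\begin{equation}\label{X}
X_2=\cos(2\alpha-\theta),\qquad X_3=\frac{\eps^2-\kappa}{1-\kappa},\qquad X_{k+1}=tX_k-\kappa X_{k-1}\quad(k\ge3).
\end{equation}
Finally put
\[
T_n(a,b)=\begin{cases}
2\log\big(\eps^{n-1}/X_n\big)&\text{if $a\ge2b$ and $X_3,\dots,X_n>0$,}\\
+\infty&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[The exact bound]\label{main}
Let $a>0$, $b\ge0$ and $n\ge3$. Every $(a,b)$-chain in a $\CAT$ space, and every $(a,b)$-sequence of operators on a Hilbert space, satisfies
\[
|\tau|\le T_n(a,b).
\]
This is best possible for every $a,b,n$. The supremum of $\tau$ over $(a,b)$-chains in $\Hy$ equals $T_n(a,b)$. So does the supremum over $(a,b)$-sequences of invertible operators on any fixed Hilbert space of dimension at least two.
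\end{theorem}

When $T_n$ is finite, the extremal configuration is the canonical chain with its two end segments made infinitely long, all Gromov products $b_j$ being kept equal to $b$. So the heuristic of \cite{OR} is correct up to an end effect. The next theorem gives the optimal linear rates. They are different for the two signs of $\tau$.

\begin{theorem}[The optimal hypothesis and rates]\label{rates}
The following hold for $(a,b)$-chains in $\CAT$ spaces and for $(a,b)$-sequences of operators.
\begin{enumerate}
\item[(i)] $T_n(a,b)$ is finite for all $n$ if and only if
\begin{equation}\label{good}
\sinh(a-b)\ge2\sinh(a/2).
\end{equation}
In that case, with $\lambda\ge1$ as in \eqref{OR},
\[
|\tau|\le T_n(a,b)\le(n-2)\rho_+,\qquad \rho_+:=a-2b-\log\lambda<2\log(1+1/\lambda),
\]
and $T_n(a,b)/n\to\rho_+$ as $n\to\infty$.
\item[(ii)] Assume only that $a\ge2b$, and put
\[
\rho_-=2\operatorname{arsinh}\Big(\frac{\sinh(a-b)}{2\cosh(a/2)}\Big)-(a-2b),\qquad
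\sigma=2\log\frac{1+\delta}{1+\kappa}.
\]
Then $0\le\rho_-\le\sigma$ and
\[
\tau\ge-\sigma-(n-3)\rho_- .
\]
For $n=3$ this bound is best possible in $\Hy$. For every $n$ there is an $(a,b)$-chain in $\Hy$ with $\tau\le2b-n\rho_-$, so the rate $\rho_-$ is optimal.
\end{enumerate}
\end{theorem}

Thus the coefficient $2/(\lambda-1)$ in \eqref{OR}, which blows up at the threshold, is replaced by the optimal coefficient $\rho_+<\min(2/\lambda,\log4)$. The new coefficient also vanishes when $b=0$.

For $0\le\delta\le\frac14$ put
\[
h(\delta)=\log\frac2{1+\sqrt{1-4\delta}}=\delta+O(\delta^2).
\]

\begin{corollary}[Optimal Duarte--Klein constants]\label{cor}
Let $0<c_0\le\frac14$ and $\delta\le c_0$. Every $(a,b)$-sequence of operators satisfies
\[
-\frac{h(c_0)}{c_0}\,(n-2)\delta\le\log Q\le(n-2)\delta .
\]
So \eqref{DK} holds with $\eps_0=1$, $c_l=h(c_0)/c_0$ and $c_u=1$. For every dimension $d\ge2$ and every $\eps_0>0$, neither $c_l$ nor $c_u$ can be decreased, and \eqref{DK} fails for all $c_l$ if $c_0>\frac14$.
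\end{corollary}

For $c_0=\frac1{10},\frac16,\frac14$ the optimal $c_l$ is $1.19\ldots$, $1.42\ldots$, $4\log2$ respectively.

The best bounds that depend only on $\delta$ and $n$ hold in still greater generality. Define polynomials by $P_1=P_2=1$ and $P_{k+1}(z)=P_k(z)+zP_{k-1}(z)$. For an operator $g$ on a Banach space put
\[
W(g)=\sup|f(gx)f'(gx')-f(gx')f'(gx)|,
\]
the supremum being over unit vectors $x,x'$ and unit functionals $f,f'$. In Hilbert space $W(g)=\|g\|s_2(g)$. On a Banach space we define $(a,b)$-sequences using the gap condition $W(g_j)\le\kappa\|g_j\|^2$.

\begin{theorem}\label{strong}
Let $\delta\le\frac14$. Every $(a,b)$-chain in a strongly hyperbolic space, and every $(a,b)$-sequence on a Banach space, satisfies
\[
P_n(-\delta)\le e^{-\tau/2}\le P_n(\delta).
\]
In particular $|\tau|\le2(n-2)h(\delta)\le8\log2\cdot(n-2)\delta$. For each $n$ and $\delta$, the bounds $P_n(\pm\delta)$ are the best that depend only on $n$ and $\delta$.
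\end{theorem}

\subsection{Method}
The upper bound on $\tau$ is proved first for operators (Section~\ref{pos}). As in \cite{GS,DK1} we follow a vector through the most expanded directions, but the comparison is arranged so that it loses nothing. Reshetnyak's majorization theorem then transfers the bound to $\CAT$ spaces. Majorization is used in the same way in Schur-type comparison theorems; see \cite{AKP,GhS}. The lower bound on $\tau$ (Section~\ref{neg}) comes from joining the midpoints of consecutive segments. For operators it requires a version of the Cordes inequality that takes the spectral gap into account. No earlier avalanche principle is used.

\section{Preliminaries}\label{prelim}

We write $uv^*$ for the operator $x\mapsto\langle x,v\rangle u$. We use three standard facts about bounded operators.
\begin{itemize}
\item $s_2(AgB)\le\|A\|s_2(g)\|B\|$. The operators $g$, $g^*$ and $|g|=(g^*g)^{1/2}$ have the same norm and the same $s_2$.
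\item If $s_2(g)<\|g\|=1$, then
\begin{equation}\label{svd}
g=uv^*+g',\qquad\|u\|=\|v\|=1,\quad g'v=0,\quad g'^*u=0,\quad\|g'\|=s_2(g).
\end{equation}
In particular $g$ attains its norm. If $g$ is also positive semidefinite, then $u=v$ and the spectrum of $g$ lies in $[0,s_2(g)]\cup\{1\}$.
\item $\|\Lambda^2g\|=\|g\|s_2(g)$, and $\Lambda^2$ is multiplicative.
\end{itemize}
Rescaling the $g_j$ changes neither the hypotheses nor $Q$.

The group $\SL$ acts transitively and isometrically on $\Hy$, and
\[
d(g\ii,\ii)=2\log\|g\|=\log\big(\|g\|/s_2(g)\big).
\]
Given a chain in $\Hy$, write $x_j=f_j\ii$ with $f_j\in\SL$, and put $g_j=f_j^{-1}f_{j-1}$. Then $d(x_j,x_k)=2\log\|g_k\cdots g_{j+1}\|$ for $j<k$. Hence $s_2(g_j)/\|g_j\|=e^{-\ell_j}$ and $\gamma_j=e^{-b_j}$, and the two definitions of $\tau$ agree. Every sequence in $\SL$ arises in this way. So $(a,b)$-chains in $\Hy$ have the same tensions as $(a,b)$-sequences of real $2\times2$ matrices with positive determinant.

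We use Reshetnyak's majorization theorem (\cite{Re}; see also \cite[Chapter 9]{AKP}) for closed geodesic polygons, in the following form.

\medskip\noindent\textbf{Majorization.} \emph{For any points $x_0,\dots,x_n$ of a $\CAT$ space there are $y_0,\dots,y_n\in\Hy$ with $d(y_i,y_j)\ge d(x_i,x_j)$ for all $i,j$, and with equality when $|i-j|=1$ or $\{i,j\}=\{0,n\}$.}
\medskip

Finally, we write
\[
D(k)=\begin{pmatrix}1&0\\0&k\end{pmatrix},\qquad
R(\omega)=\begin{pmatrix}\cos\omega&-\sin\omega\\\sin\omega&\cos\omega\end{pmatrix}.
\]

\section{The smallest possible value of $Q$}\label{pos}

For $k,l\in[0,1)$ and $\max(k,l)<\gamma\le1$ put
\[
F_{k,l}(\gamma)=\sqrt{\frac{(1-k^2/\gamma^2)(1-l^2/\gamma^2)}{(1-k^2)(1-l^2)}}\in(0,1].
\]
This is a nondecreasing function of $\gamma$.

\begin{lemma}\label{pair}
Let $\max(k,l)<\gamma\le1$.
\begin{enumerate}
\item[(i)] Let $A=u'v^*+A'$ and $B=uv'^*+B'$ be as in \eqref{svd}, with $\|A'\|\le k$ and $\|B'\|\le l$. If $\|AB\|=\gamma$, then $|\langle u,v\rangle|\ge\gamma F_{k,l}(\gamma)$.
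\item[(ii)] If $\cos\omega\ge\gamma F_{k,l}(\gamma)$, then $\|D(k)R(\omega)D(l)\|\ge\gamma$. Equality in the hypothesis gives equality in the conclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
For unit vectors $u,v$ let
\[
M=k^2I+(1-k^2)vv^*,\qquad N=l^2I+(1-l^2)uu^*,\qquad S=M^{1/2}NM^{1/2}.
\]
A plane containing $u$ and $v$ is invariant under $S$. On this plane $S$ has determinant $k^2l^2$ and trace
\[
s=k^2+l^2+(1-k^2)(1-l^2)|\langle u,v\rangle|^2 .
\]
On its orthogonal complement $S=k^2l^2I$. So $\|S\|$ is the larger eigenvalue on the plane, and the smaller one is at most $kl<\gamma^2$. Therefore
\begin{equation}\label{iff}
\|S\|\ge\gamma^2\iff\gamma^4-s\gamma^2+k^2l^2\le0\iff|\langle u,v\rangle|\ge\gamma F_{k,l}(\gamma),
\end{equation}
and the same equivalences hold with equalities throughout.

In (i) we have $A^*A\le M$ and $BB^*\le N$. Hence
\[
\|AB\|^2\le\|B^*MB\|=\|M^{1/2}BB^*M^{1/2}\|\le\|S\|,
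\]
and \eqref{iff} applies. In (ii) take $A=D(k)$, $B=R(\omega)D(l)$, $v=(1,0)^T$ and $u=R(\omega)v$. Then $A^*A=M$ and $BB^*=N$, so $\|AB\|^2=\|S\|$.
\end{proof}

The next result allows the parameters to vary along the sequence. It needs no gap condition on $g_1$ and $g_n$.

\begin{proposition}\label{local}
Let $\kappa_1=\kappa_n=0$ and $\kappa_2,\dots,\kappa_{n-1}\in[0,1)$. For $1\le j<n$ let $\max(\kappa_j,\kappa_{j+1})<\eps_j\le1$, and define $\theta_j\in[0,\pi/2)$ and $\xi_j,\eta_j$ by
\[
\cos\theta_j=\eps_jF_{\kappa_{j+1},\kappa_j}(\eps_j),\qquad
\binom{\xi_0}{\eta_0}=\binom10,\qquad
\binom{\xi_j}{\eta_j}=R(\theta_j)D(\kappa_j)\binom{\xi_{j-1}}{\eta_{j-1}}.
\]
Assume $\xi_1,\dots,\xi_{n-1}>0$. If nonzero operators $g_1,\dots,g_n$ satisfy $s_2(g_j)\le\kappa_j\|g_j\|$ for $1<j<n$ and $\gamma_j\ge\eps_j$ for $1\le j<n$, then
\[
Q\ge\frac{\xi_{n-1}}{\eps_1\cdots\eps_{n-1}}.
\]
Equality holds for $g_1=D(0)$, $g_{j+1}=D(\kappa_{j+1})R(\theta_j)$.
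\end{proposition}

\begin{proof}
The stated example has $\gamma_j=\eps_j$ by Lemma~\ref{pair}(ii), and its product is $\xi_{n-1}D(0)$. This gives the equality case. For the inequality, normalize $\|g_j\|=1$.

\emph{Step 1: we may assume that $g_1$ and $g_n$ have rank one.}
Since $s_2(g_2g_1)\le\kappa_2<\gamma_1$, there is a unit vector $x$ with $\|g_2g_1x\|=\gamma_1$. Write $g_1x=sw$ with $\|w\|=1$ and $0<s\le1$, and replace $g_1$ by $ww^*$. Then $\gamma_1$ becomes $\gamma_1/s\ge\eps_1$, and the other $\gamma_j$ are unchanged. The norm of the full product becomes
\[
\|g_n\cdots g_1x\|/s\le\|g_n\cdots g_1\|/s .
\]
So the hypotheses persist and $Q$ does not increase. Now apply the same argument to $g_n^*,\dots,g_1^*$. After this, $s_2(g_j)\le\kappa_j$ for all $1\le j\le n$.

\emph{Step 2: the angles.}
Write $g_j=u_jv_j^*+g_j'$ as in \eqref{svd}. Define $\omega_j\in[0,\pi/2]$ by $\cos\omega_j=|\langle u_j,v_{j+1}\rangle|$. Lemma~\ref{pair}(i) and the monotonicity of $F$ give
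\begin{equation}\label{omega}
\cos\omega_j\ge\frac{\gamma_j}{\eps_j}\cos\theta_j .
\end{equation}
In particular $\omega_j\le\theta_j$.

\emph{Step 3: comparison.}
Put $r_j=\kappa_j\eta_{j-1}/\xi_{j-1}$ for $1\le j\le n$. Then $r_1=0$, and for $j<n$
\[
\frac{\xi_j}{\xi_{j-1}}=\cos\theta_j\,(1-r_j\tan\theta_j)>0,\qquad
r_{j+1}=\kappa_{j+1}\frac{\tan\theta_j+r_j}{1-r_j\tan\theta_j}.
\]
By induction all $r_j\ge0$.

Let $z_j=g_j\cdots g_1v_1$. Let $p_j=|\langle z_j,u_j\rangle|$, and let $q_j$ be the norm of the component of $z_j$ orthogonal to $u_j$. We show by induction that $p_j>0$ and $q_j\le r_jp_j$. This holds for $j=1$, since $p_1=1$ and $q_1=0$. Assume it for some $j<n$. Splitting $z_j$ and $v_{j+1}$ along $u_j$ and $u_j^\perp$ gives
\begin{equation}\label{p}
p_{j+1}=|\langle z_j,v_{j+1}\rangle|\ge p_j\cos\omega_j-q_j\sin\omega_j\ge p_j\cos\omega_j\,(1-r_j\tan\theta_j)>0 .
\end{equation}
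The component of $z_j$ orthogonal to $v_{j+1}$ has squared norm
\[
p_j^2+q_j^2-p_{j+1}^2\le p_j^2+q_j^2-(p_j\cos\omega_j-q_j\sin\omega_j)^2=(p_j\sin\omega_j+q_j\cos\omega_j)^2 .
\]
Hence $q_{j+1}\le\kappa_{j+1}p_j\cos\omega_j\,(\tan\theta_j+r_j)\le r_{j+1}p_{j+1}$. This completes the induction.

By \eqref{omega} and \eqref{p}, $p_{j+1}/p_j\ge(\gamma_j/\eps_j)(\xi_j/\xi_{j-1})$. Multiplying over $j$ gives
\[
\|g_n\cdots g_1\|\ge p_n\ge\xi_{n-1}\prod_{j=1}^{n-1}\frac{\gamma_j}{\eps_j}.\qedhere
\]
\end{proof}

\section{Negative tension}\label{neg}

In this section $\eps^2\ge\kappa$. For $\sqrt\kappa\le\gamma\le1$ let $\nu(\gamma)$ be the positive solution of
\begin{equation}\label{nu}
\nu-\frac\kappa\nu=\frac{\gamma-\kappa^2/\gamma}{1+\kappa}.
\end{equation}
For $\gamma=\eps$ and $\nu=\sqrt\kappa\,e^{L/2}$, this equation reads $\sinh(L/2)=\sinh(a-b)/(2\cosh(a/2))$. Hence
\[
e^{\rho_-/2}=\nu(\eps)/\eps .
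\]
The ratio $y=\nu(\gamma)/\gamma$ is the positive solution of
\begin{equation}\label{y}
y-\frac1{1+\kappa}=\frac\kappa{\gamma^2}\Big(\frac1y-\frac\kappa{1+\kappa}\Big).
\end{equation}
The left side increases with $y$ and the right side decreases. At $y=1$ the left side is at most the right side, so the solution satisfies $y\ge1$. Both sides are then positive at the solution, and increasing $\gamma$ lowers the right side there. So $\nu(\gamma)/\gamma$ is nonincreasing in $\gamma$. Putting $1/y\le1$ in \eqref{y} gives $y\le(1+\kappa/\gamma^2)/(1+\kappa)$. With $\gamma=\eps$ we obtain
\begin{equation}\label{rhosigma}
0\le\rho_-\le\sigma .
\end{equation}

The Cordes inequality \cite{Co} gives $\|A^{1/2}B^{1/2}\|\le\|AB\|^{1/2}$ for positive semidefinite operators $A,B$. We need the following version for operators with a gap.

\begin{lemma}\label{cordes}
Let $A,B$ be positive semidefinite operators of norm one with $s_2(A),s_2(B)\le\kappa$. Suppose $\gamma=\|AB\|\ge\eps\ge\sqrt\kappa$. Then
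\[
\|A^{1/2}B^{1/2}\|\le\nu(\gamma)\le\gamma e^{\rho_-/2},\qquad
\max\big(\|A^{1/2}B\|,\|AB^{1/2}\|\big)\le\gamma e^{\sigma/4}.
\]
\end{lemma}

\begin{proof}
The spectrum of $A$ lies in $[0,\kappa]\cup\{1\}$. Therefore
\begin{equation}\label{spec}
A^2\le A,\qquad(1+\kappa)A\le A^2+\kappa I,
\end{equation}
and likewise for $B$. It follows that
\[
\|A^{1/2}B\|^2=\|BAB\|\le\frac{\gamma^2+\kappa}{1+\kappa}\le\gamma^2\,\frac{1+\delta}{1+\kappa}=\gamma^2e^{\sigma/2}.
\]
The bound for $\|AB^{1/2}\|=\|B^{1/2}A\|$ follows by symmetry. The inequality $\nu(\gamma)\le\gamma e^{\rho_-/2}$ follows from the monotonicity of $\nu(\gamma)/\gamma$.

Put $m=\|A^{1/2}B^{1/2}\|$ and suppose, for a contradiction, that $m>\nu(\gamma)$. Since $\gamma\ge\sqrt\kappa$, \eqref{nu} gives
\[
m-\kappa/m>\sqrt\kappa\,\frac{1-\kappa}{1+\kappa}.
\]
So $m>\sqrt\kappa$, and multiplying by $m$ gives
\begin{equation}\label{mlarge}
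(1+\kappa)m^2>2\kappa .
\end{equation}
The positive operator $B^{1/2}AB^{1/2}$ has norm $m^2$, and its $s_2$ is at most $\kappa<m^2$. So $m^2$ is an eigenvalue of this operator, and hence of $BA$. Thus there are unit vectors $x,y$ and numbers $p,q>0$ with
\[
Ax=py,\qquad By=qx,\qquad pq=m^2 .
\]
The number $c=\langle y,x\rangle=\langle Ax,x\rangle/p$ is real. We bound it from above and from below.

\emph{Upper bound on $c$.}
Test \eqref{spec} on $x$, and its analogue for $B$ on $y$. This gives
\[
p\le c,\qquad q\le c,\qquad(1+\kappa)pc\le p^2+\kappa,\qquad(1+\kappa)qc\le q^2+\kappa .
\]
These relations are symmetric in $p$ and $q$, so assume $p\le q$. Then $p\le m$. By \eqref{mlarge},
\[
p^2+\kappa\ge(1+\kappa)pc\ge(1+\kappa)pq>2\kappa,
\]
so $p>\sqrt\kappa$. Since $s\mapsto s+\kappa/s$ increases on $[\sqrt\kappa,\infty)$,
\begin{equation}\label{cup}
(1+\kappa)c\le p+\kappa/p\le m+\kappa/m .
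\end{equation}

\emph{Lower bound on $c$.}
We claim that
\begin{equation}\label{clow}
c\,(\gamma-\kappa^2/\gamma)\ge m^2-\kappa^2/m^2 .
\end{equation}
We have $ABy=m^2y$ and $(AB)^*x=m^2x$. In particular $m^2\le\gamma$, which proves \eqref{clow} if $c=1$.

If $c<1$, write $x=cy+sy'$, where $s=\sqrt{1-c^2}$ and $y'$ is a unit vector orthogonal to $y$. By the two eigenvector equations, the compression of $AB$ to the span of $y,y'$ has the matrix
\[
\begin{pmatrix}m^2&(m^2-z)s/c\\0&z\end{pmatrix}
\]
for some scalar $z$. Let $\zeta_1\ge\zeta_2$ be its singular values, and put $\Delta=\zeta_1\zeta_2=m^2|z|$. Then $\zeta_1\le\gamma$ and $\Delta\le\|\Lambda^2(AB)\|\le\kappa^2$. Computing the Hilbert--Schmidt norm gives
\[
(\zeta_1-\zeta_2)^2=(m^2-|z|)^2+|m^2-z|^2s^2/c^2\ge(m^2-|z|)^2/c^2 .
\]
Hence
\[
c\,(\gamma-\Delta/\gamma)\ge c\,(\zeta_1-\zeta_2)\ge m^2-\Delta/m^2 .
\]
Because $c/\gamma\le1/m^2$, the inequality between the outer terms remains true when $\Delta$ is increased to $\kappa^2$. This proves \eqref{clow}.

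Together, \eqref{cup} and \eqref{clow} give $\gamma-\kappa^2/\gamma\ge(1+\kappa)(m-\kappa/m)$. By \eqref{nu} this means $m\le\nu(\gamma)$, a contradiction.
\end{proof}

\begin{proposition}\label{lower}
If $a\ge2b$, then every $(a,b)$-sequence of operators and every $(a,b)$-chain in a $\CAT$ space satisfies $\tau\ge-\sigma-(n-3)\rho_-$.
\end{proposition}

\begin{proof}
\emph{Operators.} Normalize $\|g_j\|=1$, and put $A_j=|g_j|$ and $B_j=|g_j^*|$. The polar decomposition gives
\[
g_j=U_jA_j=B_jU_j=B_j^{1/2}U_jA_j^{1/2},\qquad\|U_j\|\le1 .
\]
Also $\|A_{j+1}B_j\|=\|g_{j+1}g_j\|=\gamma_j$. By Lemma~\ref{cordes},
\[
\|g_n\cdots g_1\|\le\|A_nB_{n-1}^{1/2}\|\,\Big(\prod_{j=2}^{n-2}\|A_{j+1}^{1/2}B_j^{1/2}\|\Big)\,\|A_2^{1/2}B_1\|
\le e^{(\sigma+(n-3)\rho_-)/2}\prod_{j=1}^{n-1}\gamma_j .
\]
This is the claim.

\emph{Chains.} Let $m_j$ be the midpoint of $[x_{j-1},x_j]$. Fix $j$ with $1\le j<n$. A comparison triangle for $x_{j-1},x_j,x_{j+1}$ can be placed at $\hat A^{-1}\ii,\ \ii,\ \hat B\ii$, with $\hat A,\hat B\in\SL$ positive definite. The midpoints of its two sides at $\ii$ are $\hat A^{-1/2}\ii$ and $\hat B^{1/2}\ii$.

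The matrices $A=e^{-\ell_j/2}\hat A$ and $B=e^{-\ell_{j+1}/2}\hat B$ satisfy the hypotheses of Lemma~\ref{cordes}, with $\gamma=e^{-b_j}$. For $r,s\in\{\frac12,1\}$ we have
\[
d(\hat A^{-r}\ii,\hat B^s\ii)=r\ell_j+s\ell_{j+1}+2\log\|A^rB^s\| .
\]
So the $\CAT$ inequality and the lemma give
\begin{align*}
d(x_0,m_2)&\le\ell_1+\tfrac12\ell_2-2b_1+\tfrac12\sigma,\\
d(m_j,m_{j+1})&\le\tfrac12\ell_j+\tfrac12\ell_{j+1}-2b_j+\rho_-\qquad(2\le j\le n-2),\\
d(m_{n-1},x_n)&\le\tfrac12\ell_{n-1}+\ell_n-2b_{n-1}+\tfrac12\sigma .
\end{align*}
The sum of the left sides is at least $d(x_0,x_n)$. Now use \eqref{tau}.
\end{proof}

\section{The model sequence}

Assume $\eps^2\ge\kappa$ and write $D=D(\kappa)$. The \emph{model sequence} of length $n$ is
\begin{equation}\label{model}
g_1=D(0),\quad g_2=DR(\alpha),\quad g_3=\dots=g_{n-1}=DR(\theta),\quad g_n=D(0)R(\alpha).
\end{equation}
For $n=3$ there are no factors $DR(\theta)$. By \eqref{angles}, $\cos\alpha=\eps F_{\kappa,0}(\eps)$ and $\cos\theta=\eps F_{\kappa,\kappa}(\eps)$. So by Lemma~\ref{pair}(ii) this is an $(a,b)$-sequence with all $\gamma_j=\eps$.

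For $k\ge2$, the number $X_k$ in \eqref{X} is the upper left entry of
\begin{equation}\label{entry}
R(\alpha)\,D\,\big(R(\theta)D\big)^{k-3}R(\alpha).
\end{equation}
Indeed, for $k=2$ this matrix is $R(2\alpha-\theta)$. For $k=3$ the entry is
\[
\cos^2\alpha-\kappa\sin^2\alpha=\eps t-\kappa=\frac{\eps^2-\kappa}{1-\kappa}.
\]
The recursion follows from the Cayley--Hamilton theorem, because $R(\theta)D$ has trace $t$ and determinant $\kappa$. Consequently the model sequence has $Q=|X_n|/\eps^{n-1}$.

\begin{lemma}\label{concave}
Suppose $X_3,\dots,X_n>0$. Then $X_{k+1}/X_k$ is nonincreasing for $3\le k<n$, and
\[
T_n(a,b)\ge(n-2)T_3(a,b)\ge(n-2)\sigma .
\]
\end{lemma}

\begin{proof}
Since $\cos\theta\le\eps$, we have $\cos^2\theta\le\cos^2\alpha$, so $\alpha\le\theta$. Since $\cos^2\alpha+\kappa^2\sin^2\alpha=\eps^2$, we can write
\[
(\cos\alpha,\kappa\sin\alpha)=\eps(\cos\beta,\sin\beta),\qquad0\le\beta\le\alpha .
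\]
From \eqref{entry}, $X_3=\eps\cos(\alpha+\beta)$ and $X_4=\eps^2\cos(\theta+2\beta)$. The identity
\begin{equation}\label{trig}
\cos(u+v)\cos(u-v)=\cos^2u-\sin^2v
\end{equation}
gives $X_3^2-X_2X_4=\eps^2\sin^2(\alpha-\beta-\theta)\ge0$. By the recursion,
\[
X_k^2-X_{k-1}X_{k+1}=\kappa^{k-3}(X_3^2-X_2X_4)\ge0\qquad(k\ge3).
\]
This proves the monotonicity.

Since $X_3>0$, we have $2\beta\le\alpha+\beta<\pi/2$. So $\alpha+2\beta\le\theta+2\beta<\pi$. Using $\eps=\cos\alpha/\cos\beta$ and \eqref{trig},
\[
\eps\cos(\theta+2\beta)\le\frac{\cos\alpha\cos(\alpha+2\beta)}{\cos\beta}
=\frac{\cos^2(\alpha+\beta)-\sin^2\beta}{\cos\beta}\le\cos^2(\alpha+\beta)\cos\beta .
\]
Hence $X_4/X_3\le X_3/\eps$. By monotonicity $X_n\le X_3(X_3/\eps)^{n-3}$, which says that $T_n\ge(n-2)T_3$. Finally, $\kappa\le\delta<1$ gives
\[
T_3=2\log\frac{1-\kappa}{1-\delta}\ge2\log\frac{1+\delta}{1+\kappa}=\sigma.\qedhere
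\]
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{rates} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The bound.} We may assume $T_n<\infty$. Apply Proposition~\ref{local} with $\kappa_2=\dots=\kappa_{n-1}=\kappa$ and all $\eps_j=\eps$. Then $\theta_1=\theta_{n-1}=\alpha$, and the other $\theta_j$ equal $\theta$. By \eqref{entry}, $\xi_{n-1}=X_n>0$ and
\[
X_{j+2}=\xi_j\cos\alpha-\kappa\eta_j\sin\alpha\qquad(1\le j\le n-2).
\]
If $\xi_{j-1}>0$ and $\eta_{j-1}\ge0$, then $\eta_j\ge0$, and $X_{j+2}>0$ forces $\xi_j>0$. By induction the positivity hypothesis of the proposition holds. So $Q\ge X_n/\eps^{n-1}$, that is, $\tau\le T_n$, for all $(a,b)$-sequences. In particular this holds for all $(a,b)$-chains in $\Hy$.

Let $(x_j)$ be an $(a,b)$-chain in a $\CAT$ space, and let $(y_j)$ majorize it in $\Hy$. The two chains have the same $\ell_j$ and the same distance between their endpoints. The Gromov products $b_j$ of $(y_j)$ are no larger than those of $(x_j)$. So $(y_j)$ is an $(a,b)$-chain, and \eqref{tau} gives
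\[
\tau(x_0,\dots,x_n)\le\tau(y_0,\dots,y_n)\le T_n .
\]
In both settings, Proposition~\ref{lower}, \eqref{rhosigma} and Lemma~\ref{concave} give $-\tau\le(n-2)\sigma\le T_n$.

\emph{Sharpness.} We first find an $(a,b)$-sequence of length $n$ with $Q=e^{-T_n/2}$, all of whose terms have the form $D(k)R(\omega)$ with $k\in\{0,\kappa\}$. If $T_n<\infty$, take the model sequence.

Suppose $T_n=\infty$. We may assume $a\ge2b$, since otherwise we can decrease $b$ to $a/2$, where $X_3=0$. Then $X_r\le0$ for some $3\le r\le n$. In the model sequence of length $r$, multiply all angles by a parameter $s\in[0,1]$. By Lemma~\ref{pair}(ii) the result is still an $(a,b)$-sequence. Its product is a multiple of $D(0)$, with coefficient $1$ at $s=0$ and $X_r\le0$ at $s=1$. So the product vanishes for some $s$. Appending $n-r$ copies of $D(0)$ gives an $(a,b)$-sequence with $Q=0$.

In either case, replace each $D(0)$ by $D(\eta)$ with $0<\eta\le\kappa$. The $\gamma_j$ do not decrease, because $\|D(k)R(\omega)D(l)\|$ is nondecreasing in $k,l\ge0$. We obtain $(a,b)$-sequences with positive determinants, and hence $(a,b)$-chains in $\Hy$. By continuity their tensions tend to $T_n$ as $\eta\to0$.

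In a larger Hilbert space, take the direct sum of each matrix with $\eta I$. The resulting operators are invertible, and neither $s_2$ nor the norm of any product changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
(i) Condition \eqref{good} implies $a-b>a/2$, and $T_3<\infty$ also implies $a>2b$. So we may assume $\eps^2>\kappa$. By \eqref{angles},
\[
t/\sqrt\kappa=\sinh(a-b)/\sinh(a/2).
\]
Thus \eqref{good} says that $t\ge2\sqrt\kappa$.

Suppose $X_k>0$ for all $k\ge3$. By Lemma~\ref{concave} the ratios $r_k=X_{k+1}/X_k$ are nonincreasing. They satisfy $r_{k+1}=t-\kappa/r_k>0$, so they exceed $\kappa/t$. Hence they converge to a real root of $r^2-tr+\kappa$. This forces $t\ge2\sqrt\kappa$.

Conversely, let $t\ge2\sqrt\kappa$. The roots of $r^2-tr+\kappa$ are $\mu=\sqrt{\kappa\lambda}\ge\sqrt\kappa$ and $\kappa/\mu$, and
\[
\rho_+=2\log(\eps/\mu).
\]
From $\eps t-\kappa=X_3\le\eps^2$ we get $\mu+\kappa/\mu\le\eps+\kappa/\eps$. Since $\mu,\eps\ge\sqrt\kappa$, this gives $\mu\le\eps$. Therefore
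\[
X_3=\eps\mu+\kappa(\eps/\mu-1)\ge\eps\mu .
\]
By \eqref{trig}, $X_2\cos\theta\le\cos^2\alpha=\eps\cos\theta$, so $X_2\le\eps$. Thus $X_3\ge\mu X_2$, and the recursion gives
\[
X_{k+1}-\mu X_k=(\kappa/\mu)^{k-2}(X_3-\mu X_2)\ge0 .
\]
Hence $X_n\ge\mu^{n-3}X_3\ge\eps\mu^{n-2}>0$ for all $n\ge3$. This means $T_n\le(n-2)\rho_+$. The recursion also gives $X_n=O(n\mu^n)$, so $T_n/n\to\rho_+$. Finally, since $\kappa<\eps^2$,
\begin{equation}\label{teps}
\mu(1+1/\lambda)=t=\eps\,\frac{1-\kappa^2/\eps^2}{1-\kappa}>\eps .
\end{equation}
This gives $\rho_+<2\log(1+1/\lambda)$.

(ii) The inequalities are \eqref{rhosigma} and Proposition~\ref{lower}. For $n=3$, the sequence $D(0)$, $DR(\alpha)$, $D(0)R(-\alpha)$ has $\gamma_1=\gamma_2=\eps$ and
\[
Q=\frac{\cos^2\alpha+\kappa\sin^2\alpha}{\eps^2}=\frac{\eps^2+\kappa}{\eps^2(1+\kappa)}=e^{\sigma/2}.
\]
Replacing $D(0)$ by $D(\eta)$ as before gives $(a,b)$-chains in $\Hy$ with $\tau\to-\sigma$.

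For general $n$ take the zigzag sequence $g_j=DR((-1)^{j-1}\theta)$. It has positive determinants and all $\gamma_j=\eps$. Put $G=D(-\kappa)R(\theta)$. Since $D(-1)R(\theta)D(-1)=R(-\theta)$, we have $\|g_n\cdots g_1\|=\|G^n\|$. The matrix $G$ has determinant $-\kappa$ and trace
\[
(1-\kappa)\cos\theta=\frac{\eps-\kappa^2/\eps}{1+\kappa}.
\]
By \eqref{nu}, $\nu(\eps)$ is an eigenvalue of $G$. So $Q\ge\nu(\eps)^n/\eps^{n-1}$, that is, $\tau\le2b-n\rho_-$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\delta\le\frac14$, the formula for $t$ in \eqref{teps} gives $t>\eps\ge2\sqrt\kappa$. So \eqref{good} holds, and
\[
\mu=\tfrac12\big(t+\sqrt{t^2-4\kappa}\,\big)\ge\tfrac12\eps\big(1+\sqrt{1-4\delta}\,\big).
\]
That is, $\rho_+\le2h(\delta)$. The function $h$ is convex and $h(0)=0$, so $h(\delta)\le\delta h(c_0)/c_0$. The lower bound on $\log Q$ now follows from Theorem~\ref{rates}(i). The upper bound follows from Theorem~\ref{rates}(ii), since $\rho_-\le\sigma\le2\delta$.

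For optimality, fix $\delta<1$ and let $\eps\to0$ with $\kappa=\delta\eps^2$. Then $t/\eps\to1$.
\begin{itemize}
\item If $\delta=c_0\le\frac14$, then $\rho_+/2\to h(c_0)$. Since $T_n/n\to\rho_+$, \eqref{DK} requires $c_l\ge h(c_0)/c_0$.
\item By \eqref{y}, $\rho_-/2\to\log\frac{1+\sqrt{1+4\delta}}2=\delta+O(\delta^2)$. Taking $\delta$ small, the zigzag sequences show that \eqref{DK} requires $c_u\ge1$.
\item If $\delta>\frac14$, then $t/\sqrt\kappa\to\delta^{-1/2}<2$. So \eqref{good} fails for small $\eps$, and then $\inf Q=0$ for all large $n$.
\end{itemize}
The examples pass to every dimension by taking direct sums, as above.
\end{proof}

\section{Proof of Theorem \ref{strong}}

For a chain put $\gamma_j=e^{-b_j}$ and $N_k=\exp\frac12\big(d(x_0,x_k)-\ell_1-\dots-\ell_k\big)$. For operators normalized to have norm one, put $N_k=\|g_k\cdots g_1\|$. We claim that in both cases
\begin{equation}\label{ptol}
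|N_{k+1}-\gamma_kN_k|\le\kappa N_{k-1}\qquad(2\le k<n).
\end{equation}

Strong hyperbolicity says that $E=e^{d/2}$ satisfies Ptolemy's inequality
\[
E(x,y)E(z,o)\le E(x,z)E(y,o)+E(z,y)E(x,o).
\]
Applying it twice gives
\[
\big|E(x_0,x_{k+1})E(x_{k-1},x_k)-E(x_0,x_k)E(x_{k-1},x_{k+1})\big|\le E(x_0,x_{k-1})E(x_k,x_{k+1}).
\]
Dividing by $\exp\frac12\big(\ell_k+\sum_{j\le k+1}\ell_j\big)$ gives $|N_{k+1}-\gamma_kN_k|\le e^{-\ell_k}N_{k-1}$. This proves \eqref{ptol} for chains.

For operators $A,B,C$, unit vectors $x,x'$ and unit functionals $f,f'$, the definition of $W$ gives
\[
\big|f(ABCx)f'(Bx')-f(ABx')f'(BCx)\big|\le\|A\|\,\|C\|\,W(B).
\]
The moduli of the two products on the left have suprema $\|ABC\|\|B\|$ and $\|AB\|\|BC\|$. So these two numbers differ by at most $\|A\|\|C\|W(B)$. Taking $A=g_{k+1}$, $B=g_k$ and $C=g_{k-1}\cdots g_1$ gives \eqref{ptol}.

Put $Q_k=N_k/(\gamma_1\cdots\gamma_{k-1})$. Then $Q_1=Q_2=1$ and $Q_n=e^{-\tau/2}$, and \eqref{ptol} gives
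\[
|Q_{k+1}-Q_k|\le\delta Q_{k-1}.
\]
By induction $Q_n\le P_n(\delta)\le(1+\delta)^{n-2}$.

For the lower bound, define $r_1=1$ and $r_k=1-\delta/r_{k-1}$. The number $r_*=e^{-h(\delta)}\le1$ is a fixed point of the increasing map $r\mapsto1-\delta/r$. So all $r_k\ge r_*>0$. By induction, $P_{k+1}(-\delta)=r_kP_k(-\delta)$ and $Q_{k+1}\ge r_kQ_k>0$. Hence
\[
Q_n\ge P_n(-\delta)\ge r_*^{\,n-2}.
\]
Since $r_*\le1-\delta\le(1+\delta)^{-1}$, the two bounds give $|\tau|\le2(n-2)h(\delta)$. By convexity, $h(\delta)\le4\delta\log2$.

It remains to prove sharpness. Let $\eps\to0$ with $\kappa=\delta\eps^2$. Then $\frac\pi2-\theta\sim\eps$ and $\frac\pi2-\alpha\sim\eps$, so
\[
X_2/\eps\to1,\qquad X_3/\eps^2\to1-\delta,\qquad t/\eps\to1 .
\]
By \eqref{X}, the model sequence has $Q=X_n/\eps^{n-1}\to P_n(-\delta)$.

Now alternate the signs of the rotation angles in \eqref{model}. The $\gamma_j$ are unchanged. The norm of the product becomes $|X_n'|$, where $X_k'$ is the upper left entry of \eqref{entry} with $D(-\kappa)$ in place of $D$. As before,
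\[
X_2'=X_2,\qquad X_3'=\frac{\eps^2+\kappa}{1+\kappa},\qquad X_{k+1}'=(1-\kappa)\cos\theta\,X_k'+\kappa X_{k-1}' .
\]
So $Q\to P_n(\delta)$. Replacing $D(0)$ by $D(\eta)$ approximates both examples by $(a,b)$-sequences in $\SL$, and hence by $(a,b)$-chains in $\Hy$, which is strongly hyperbolic. \qed

\end{document}
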